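\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\st}[1]{\mathsf{#1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{An unconditional lower bound beyond $2^n$ for the active-set method on the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A lower bound beyond $2^n$ for the active-set method}
\institute{}
\maketitle

\begin{abstract}
Disser and Mosis gave a polynomial of degree~$n$ on which the active-set method takes $2^n-1$ iterations over~$[0,1]^n$ with every pivot rule.
We lower the degree to~$2$, which is best possible, and raise the number of iterations to~$\Omega(2.06^n)$.
The bound applies to every method that ascends along line segments.
We also treat quadratics that are convex in each single variable, for which the method follows the edges of the hypercube.
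Here the optimal base of the exponent is exactly~$2$: all pivot rules can be forced to take $2^{n-o(n)}$ iterations, while one rule always finishes within~$\mathcal O(2^n/n^{1/4})$.
\end{abstract}

\section{Introduction}

The running time of the simplex method depends on its pivot rule, and the classical lower bounds treat one rule, or one family of rules, at a time~\cite{KM,AZ,FHZ,DFH}.
A counterexample to the polynomial Hirsch conjecture, recently announced by OpenAI (as reported in~\cite{CW}), would give a super-polynomial bound for all rules.
No exponential bound can be obtained in this way, since diameters of polytopes are at most quasi-polynomial~\cite{KK}.

Exponential bounds for all rules are known for the active-set method, which extends the simplex method to non-linear objectives.
Disser and Mosis~\cite{DM} forced $2^n-1$ iterations on~$[0,1]^n$ with a polynomial of degree~$n$, and asked how far the degree can be reduced.
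Bach, Disser, Huiberts, and Mosis~\cite{BDHM} obtained $2^n-1$ iterations with a convex quadratic, and even with objectives $x_1^{1+\varepsilon}+c^\top x$.
For this, they replace the hypercube by a deformed product with $2n$ facets.

On the hypercube itself, bounds for degree~$2$ can be read off from work on local search.
For a multilinear objective, the active-set method simply performs improving bit flips.
There are quadratics for which all maximal sequences of such flips from a given vertex are exponentially long~\cite{SY,Papp,MT,MS}.
The bases are much smaller than~$2$, however.
For example, Papp's construction~\cite{Papp} spends four variables per doubling.

\subsubsection{Our results.}
We show that a quadratic can force more iterations than the hypercube has vertices.

\begin{theorem}\label{thm:main}
There are rational polynomials~$f_n\colon\R^n\to\R$ of degree~$2$ and polynomial encoding length such that, with every pivot rule, the active-set method started in~$0$ takes $\Omega(2.06^n)$ iterations on~$[0,1]^n$.
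In fact, every polygonal path in $\{x\in[0,1]^n\colon f_n(x)\ge f_n(0)\}$ from~$0$ to a critical point has $\Omega(2.06^n)$ segments.
\end{theorem}

This improves both the degree and the bound in~\cite{DM}.
It also exceeds the bound in~\cite{BDHM} without deforming the feasible region, although our objective is not convex.
The degree is optimal, since linear objectives need at most~$n$ iterations.
We do not determine the optimal base, but show that it is at most~$3$ (Proposition~\ref{prop:three}).
The result is purely asymptotic: the constant hidden in~$\Omega$ is extremely small.

The runs in Theorem~\ref{thm:main} leave the edges of the hypercube.
Call a quadratic \emph{edge-convex} if the diagonal of its Hessian is non-negative.
This class contains all convex and all multilinear quadratics, and it keeps the method on the edges, as in~\cite{DM,BDHM}.
For this class we find the optimal base.

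\begin{theorem}\label{thm:edges}
Consider the active-set method on~$[0,1]^n$.
\begin{enumerate}
\item There are multilinear quadratics on which every pivot rule, started in~$0$, takes $2^{n-\mathcal O(n\log\log n/\log n)}$ iterations.
\item For every edge-convex quadratic and every starting vertex, the greatest improvement rule takes at most $3\cdot 2^n/n^{1/4}$ iterations.
\end{enumerate}
\end{theorem}

By~(ii), the bound of $2^n-1$ for convex quadratics in~\cite{BDHM} is unattainable on the undeformed hypercube for large~$n$.

The gain in Theorem~\ref{thm:main} comes from the known fact that a hyperplane section of a cube can have more vertices than the cube~\cite{ONeil}.
In dimension~$15$ there is one with $51480>2.06^{15}$ vertices.
We build the digits of a counter from these vertices.
To preserve the gain, all positions of the counter share one control mechanism, which is reversible in the sense of Bennett~\cite{Bennett}.
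It steers a long digit through a few linear measurements, an idea from sparse recovery~\cite{DT}.
Linear equations are enforced by the classical quadratic penalty, which Disser and Mosis~\cite{Wolfe} recently used to simulate the simplex method by Wolfe's method.
Theorem~\ref{thm:edges}(ii) is close in spirit to Spink's Sperner-type bound on the number of local maxima of a Boolean quadratic~\cite{Spink}.

\subsubsection{Notation.}
Let $[n]=\{1,\dots,n\}$.
Both $\|\cdot\|$ and $\dist$ refer to the maximum norm.
For a $0/1$-vector~$x$, let $|x|$ be its number of ones and $x^{\oplus i}$ the result of flipping entry~$i$.
The \emph{size} of rational data is its binary encoding length.
We use that vertices of rational polytopes and optimal values of linear programs have polynomial size~\cite[Ch.~10]{Schrijver}.

\section{The active-set method on the hypercube}

We use the formulation of~\cite{DM}.
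A direction~$d$ is \emph{improving} in~$x$ if $\nabla f(x)^\top d>0$.
A feasible point is \emph{critical} if it has no feasible improving direction.
The method stores a point~$x$ and a set~$\mathcal A$ of constraints that are tight in~$x$, initially all of them.
While $x$ is not critical, it performs the following iteration.
\begin{enumerate}[label=\arabic*.]
\item Among the feasible improving directions, choose one, $d$, that keeps the largest number of constraints of~$\mathcal A$ tight.
\item If $d$ leaves some constraint of~$\mathcal A$, delete one such constraint from~$\mathcal A$.
\item If $d$ now keeps all of~$\mathcal A$ tight, move along~$d$ until a constraint blocks the way or $\nabla f(x)^\top d\le0$. If $d$ is still improving afterwards, add one tight constraint to~$\mathcal A$.
\end{enumerate}
A \emph{pivot rule} resolves all choices.
For a vertex~$x$, let $\delta_i(x)=(1-2x_i)\partial_if(x)$.

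\begin{lemma}\label{lem:method}
On~$[0,1]^n$, each iteration traverses a segment along which $f$ strictly increases.
If $f$ is an edge-convex quadratic with Hessian~$H$ and the start is a vertex, then the possible iterations are exactly the moves $x\to x^{\oplus i}$ with $\delta_i(x)>0$.
Such a move increases~$f$ by $\delta_i(x)+H_{ii}/2$.
\end{lemma}
\begin{proof}
If some direction is feasible and improving, then so is a coordinate direction.
Hence $d$ leaves at most one constraint of~$\mathcal A$, and the move in Step~3 takes place.
In a vertex whose $n$ tight constraints all belong to~$\mathcal A$, Step~1 permits exactly the improving edge directions.
If $H_{ii}\ge0$, the derivative stays positive along the whole edge.
So the next vertex is reached, and $\mathcal A$ again contains all tight constraints.
\qed
\end{proof}

\section{An unconditional bound beyond $2^n$ for active-set}

Section~\ref{sec:polytope} describes a polytope~$\Pi$ and two quadratics on it, and Section~\ref{sec:path} a long path through vertices of~$\Pi$.
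In Section~\ref{sec:valley}, we show that a combination of the quadratics is flat along this path and grows away from it.
Section~\ref{sec:cube} turns any such path into a hard instance on the hypercube, and Section~\ref{sec:proof} concludes the proof.

\subsection{The polytope and the quadratics}\label{sec:polytope}

Let $w=10^4$, and let $\mathcal W$ be the set of matrices in $[0,1]^{w\times15}$ whose rows each sum to~$15/2$.
We call the vertices of~$\mathcal W$ \emph{digits}.
Each row of a digit consists of seven zeros, seven ones, and one entry~$\frac12$, so there are
\[
N+1\coloneqq\left(15\tbinom{14}{7}\right)^w=51480^w
\]
digits.
Two digits are \emph{neighbors} if they differ by exchanging the $\frac12$ of one row with another entry of that row.
Any two digits are connected by a sequence of neighbors.

Fix an affine function~$t$ that takes distinct integer values on the digits and has minimum~$0$ on~$\mathcal W$.
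For example, read $2X$ as a ternary number and subtract a constant.
Number the digits such that $0=t(v_0)<\dots<t(v_N)$, and fix an integer $M>\max\{t(v_N),w^3\}$.
Define
\[
\varphi(X)=\sum_{c,j}X_{cj}(1-X_{cj})
\quad\text{and}\quad
S(X)=\Bigl(\sum_{c=1}^w c^kX_{cj}\Bigr)_{k\in\{0,1,2\},\,j\in[15]}\in\R^{45}.
\]
For a digit~$v$ and $X\in\mathcal W$, let
\[
\rho_v(X)\coloneqq\nabla\varphi(v)^\top(X-v)=\sum_{(c,j)\colon v_{cj}\neq1/2}|X_{cj}-v_{cj}|.
\]
Since row sums are fixed, this vanishes only for $X=v$.
The next lemma lets us steer all $15w$ entries of~$X$ through the $45$ entries of~$S(X)$.

\begin{lemma}\label{lem:steer}
Let $v,v'$ be neighbors, $\alpha\ge0$, and $X\in\mathcal W$ with $S(X-v)=\alpha S(v'-v)$.
Then $\rho_v(X)\ge\alpha/2$, with equality if and only if $X-v=\alpha(v'-v)$.
\end{lemma}
\begin{proof}
Let $Y=X-v$, and let $\rho^c$ be the contribution of row~$c$ to~$\rho_v(X)$.
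The rows of~$Y$ sum to zero, so $|Y_{cj}|\le\rho^c$ for all $c,j$.
Let $v$ and~$v'$ differ in entry $(c_0,j)$, and set $\kappa(c)=1-(c-c_0)^2/w^2\in(0,1]$.
As $\kappa$ is quadratic in~$c$, the sum $\sum_c\kappa(c)Y_{cj}$ is determined by~$S(Y)$.
Therefore
\[
\frac\alpha2=\Bigl|\sum_c\kappa(c)Y_{cj}\Bigr|\le\sum_c\kappa(c)\rho^c\le\rho_v(X).
\]
Equality forces all rows of~$Y$ other than~$c_0$ to vanish.
The entries of~$S$ with $k=0$ then give $Y=\alpha(v'-v)$.
The converse is immediate.
\qed
\end{proof}

The counter consists of $p$ \emph{words} $X^1,\dots,X^p\in\mathcal W$ and two digraphs, the head and the pointer, whose nodes we call \emph{states}.

Every state~$h$ of the \emph{head} is labeled with a digit~$\lambda(h)$.
The head contains the paths
\[
U\colon s_0\to s_1\to\dots\to s_{2N}
\quad\text{and}\quad
D\colon r_{2N}\to\dots\to r_1\to r_0,
\]
with $\lambda(s_j)=\lambda(r_j)=v_{\lceil j/2\rceil}$, and the arc $r_0\to s_0$.
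It further contains a path~$W_i$ from $s_{2i}$ to~$r_{2i+2}$ for each $0\le i<N$, and a path~$W_N$ from $s_{2N}$ to~$r_0$, all with new inner states.
The labels along~$W_i$ arise from a sequence of neighbors leading from $v_i$ to~$v_{i+1}$ by listing every digit twice, where $v_{N+1}\coloneqq v_0$.
An arc of~$W_i$ is \emph{active} if its ends have different labels.
Only inner states of the~$W_i$ lie on active arcs, and each lies on at most one.
The head does not depend on~$p$.

The \emph{pointer} has states $\st{in}_a,\st{out}_a$ for $0\le a\le p$.
For each $a\in[p]$, it also has four \emph{working states} $\st{down}_a,\st{up}_a,\st{write}_a,\st{reset}_a$.
Its arcs are $\st{in}_0\to\st{out}_0$ and, for $a\in[p]$,
\begin{gather*}
\st{in}_a\to\st{down}_a\to\st{in}_{a-1},\qquad
\st{up}_a\to\st{reset}_a\to\st{out}_a,\\
\st{out}_{a-1}\to\st{up}_a\to\st{write}_a\to\st{down}_a.
\end{gather*}
Every directed cycle of the pointer contains $\st{down}_1\to\st{in}_0\to\st{out}_0\to\st{up}_1$, and every directed cycle of the head contains some~$W_i$.
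So neither digraph has a directed cycle of length at most three.

We introduce variables $y_q$ for the pointer states and $z_h$ for the head states, and write $Z=\sum_hz_h\lambda(h)$.
Let $\Pi$ be the set of all $x=(X^1,\dots,X^p,y,z)$ such that $y$ and~$z$ are probability vectors and, for all $a\in[p]$, we have $X^a\in\mathcal W$ and
\begin{align}
\sigma_a(x)\coloneqq t(X^a)-t(Z)+M\sum\nolimits_{q\in Q_a}y_q&\ge0,\label{eq:scan}\\
M(1-y_{\st{write}_a}-y_{\st{reset}_a})-\|S(X^a-Z)\|&\ge0.\label{eq:link}
\end{align}
Here $Q_a$ is the set of working states with index different from~$a$.
Inequality~\eqref{eq:scan} will let the head read a word, and~\eqref{eq:link} will let it write one.

Each pointer state~$q$ has a set $\mathcal H(q)$ of permitted head states and an affine \emph{guard}~$g_q$, which is non-negative on~$\Pi$:
\[
\renewcommand{\arraystretch}{1.2}\setlength{\arraycolsep}{5pt}
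\begin{array}{c|cccccc}
q&\st{in}_a&\st{down}_a&\st{up}_a&\st{write}_a&\st{reset}_a&\st{out}_a\\\hline
\mathcal H(q)&\{r_0\}&D&U&\bigcup_{i<N}W_i&W_N&\{r_0,s_0\}\\
g_q&t(X^a)&0&0&\sigma_a&\sigma_a&0
\end{array}
\]
The guard of $\st{in}_0$ is~$0$.
Our two quadratics are
\begin{align*}
P_1&=\sum_qy_q\Bigl(g_q+\sum_{h\notin\mathcal H(q)}z_h\Bigr)+\sum_{q\not\sim q'}y_qy_{q'}+\sum_{h\not\sim h'}z_hz_{h'},\\
P_2&=\sum_{a=1}^p\varphi(X^a)-\frac12\sum_{h\to h'\text{ active}}z_hz_{h'}.
\end{align*}
The sums marked~$\not\sim$ range over unordered pairs of distinct states that are not joined by an arc.

\subsection{Visiting all values of the counter}\label{sec:path}

A \emph{configuration} is a point in which all words are digits and $y,z$ are the unit vectors of some states $q,h$.
We recursively define a sequence~$\mathcal R_a$ of steps, each of which moves either the pointer or the head along one arc.
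It starts with $(q,h)=(\st{in}_a,r_0)$ and $X^1=\dots=X^a=v_0$, and it ends with $(q,h)=(\st{out}_a,s_0)$ and the same words.

In $\mathcal R_0$, the pointer moves to~$\st{out}_0$, and then the head moves to~$s_0$.
For $a\ge1$, the pointer first moves to~$\st{down}_a$.
Then the following is done for $i=0,\dots,N$, each time beginning with $X^a=v_i$ and $h=r_{2i}$.
\begin{enumerate}[label=\arabic*.]
\item The head follows $D$ to~$r_0$, the pointer moves to~$\st{in}_{a-1}$, and $\mathcal R_{a-1}$ is executed.
\item The pointer moves to~$\st{up}_a$, and the head follows $U$ to~$s_{2i}$.
\item The pointer moves to $\st{write}_a$ if $i<N$, and to $\st{reset}_a$ otherwise. The head follows~$W_i$, while $X^a$ is kept equal to~$\lambda(h)$.
\item If $i<N$, the pointer moves to~$\st{down}_a$. Otherwise, it moves to~$\st{out}_a$, and the head moves to~$s_0$.
\end{enumerate}
Let $x^0,\dots,x^L$ be the configurations of~$\mathcal R_p$.
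Then $L\ge(N+1)^p$.

\begin{lemma}\label{lem:feasible}
Every $x^k$ is a vertex of~$\Pi$, and $P_1$ vanishes on every segment $[x^k,x^{k+1}]$.
\end{lemma}
\begin{proof}
In working states with index~$a$, we have $t(Z)\le t(X^a)$, and in $\st{write}_a$ and $\st{reset}_a$ even $Z=X^a$.
In the states $\st{in}$ and $\st{out}$, we have $t(Z)=0$.
All remaining cases of \eqref{eq:scan} and~\eqref{eq:link} hold by the choice of~$M$.
So $x^k\in\Pi$.
It is a vertex, because it is one of the product of $\mathcal W^p$ and the two simplices.

We always have $h\in\mathcal H(q)$, and a step changes only one of $q,h$, to an adjacent state.
The guard~$g_q$ vanishes whenever the pointer is in~$q$, as well as directly before and after.
Hence every product in~$P_1$ has a factor that vanishes at both ends of the segment.
\qed
\end{proof}

A \emph{clock} for a sequence $x^0,\dots,x^L$ is a polynomial of degree at most two that is affine and strictly increasing along each segment from $x^k$ to~$x^{k+1}$.

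\begin{lemma}\label{lem:clock}
The sequence $x^0,\dots,x^L$ has a clock~$T$ of size polynomial in~$p$.
In particular, its members are distinct.
\end{lemma}
\begin{proof}
Let the integer $J$ exceed $2N$ and the length of every~$W_i$, and let $B=4JM+2$.
For a pointer state~$q$ with index $a=a(q)$, choose an affine function~$\theta_q$ of the words and of~$z$ with the following values:
\[
\theta_q=\begin{cases}
-2&\text{for }\st{in}_a,\\
4Jt(X^a)-j-1&\text{for }\st{down}_a\text{ and }h=r_j,\\
4Jt(X^a)+j+1&\text{for }\st{up}_a\text{ and }h=s_j,\\
4Jt(v_i)+J+j+1&\text{for }\st{write}_a,\st{reset}_a\text{ after $j$ arcs of }W_i,\\
4JM\ \text{ resp. }\ 4JM+1&\text{for }\st{out}_a\text{ and }h=r_0\text{ resp. }h=s_0.
\end{cases}
\]
Let $E_a=4J\sum_{a'>a}B^{a'}t(X^{a'})$ and $T=\sum_qy_q\,(B^{a(q)}\theta_q+E_{a(q)})$.
Every step fixes either~$y$ or all other variables, so $T$ is affine along it.

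We show by induction that $\tau_a\coloneqq(T-E_a)/B^a$ strictly increases during~$\mathcal R_a$ and stays in $(-B,B)$.
For $a=0$, its values are $-2$, $4JM$, $4JM+1$.
For $a\ge1$, it starts with $-2,-1$.
Consider pass~$i$ and let $u=4Jt(v_i)$.
In $\st{down}_a$, the value rises to $u-1$.
During~$\mathcal R_{a-1}$, it equals $u+\tau_{a-1}/B$ and so rises within $(u-1,u+1)$.
In $\st{up}_a$ it rises within $[u+1,u+J]$, and along~$W_i$ within $[u+J+1,u+2J]$.
If $i<N$, the next value is at least $u+3J$.
If $i=N$, the remaining values are $4JM\ge u+4J$ and $4JM+1$.
This completes the induction, and $T=B^p\tau_p$.
\qed
\end{proof}

\subsection{Uniqueness of the flat directions}\label{sec:valley}

\begin{definition}
Let $P$ be a quadratic, let $x^0,\dots,x^L$ be distinct vertices of a polytope~$\Pi$, and let $G_k(x)=\nabla P(x^k)^\top(x-x^k)$.
The sequence is a \emph{valley} of~$P$ if the following hold.
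\begin{enumerate}[label=(V\arabic*),leftmargin=*]
\item For all $k$ and $x\in\Pi$, we have $G_k(x)\ge0$, with equality if and only if $x-x^k$ is a non-negative combination of $x^{k-1}-x^k$ and $x^{k+1}-x^k$. For $k\in\{0,L\}$, the undefined vector is omitted.
\item For $0<k<L$, we have $G_{k+1}(x^{k-1})>0$.
\end{enumerate}
\end{definition}

The following observation lets us verify (V1) in two stages.

\begin{lemma}\label{lem:lex}
Let $G,G'$ be rational affine functions on a rational polytope, with $G\ge0$ everywhere and $G'\ge0$ wherever $G=0$.
For all~$K$ above a threshold of polynomial size, $KG+G'$ is non-negative and vanishes exactly where $G=G'=0$.
\end{lemma}
\begin{proof}
Take $K$ such that $KG+G'>0$ in all vertices with $G>0$, and write each point as a convex combination of vertices.
\qed
\end{proof}

\begin{proposition}\label{prop:valley}
For some $K$ of size polynomial in~$p$, the configurations of~$\mathcal R_p$ form a valley of $P=KP_1+P_2$ on~$\Pi$.
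\end{proposition}
\begin{proof}
Fix $x^k$, with words~$X^a$ and states $q,h$.
For $\tilde x=(\tilde X^1,\dots,\tilde X^p,\tilde y,\tilde z)\in\Pi$, let
\[
G(\tilde x)=\nabla P_1(x^k)^\top(\tilde x-x^k)
\quad\text{and}\quad
G'(\tilde x)=\nabla P_2(x^k)^\top(\tilde x-x^k).
\]
The polynomial $P_1$ is a sum of products~$\ell\ell'$ that vanish in~$x^k$, where $\ell,\ell'$ are affine and non-negative on~$\Pi$.
Each product contributes $\ell(x^k)\ell'(\tilde x)+\ell'(x^k)\ell(\tilde x)\ge0$ to $G(\tilde x)$.
Call a head state \emph{free} if it is adjacent to~$h$ and belongs to~$\mathcal H(q)$.
Call a pointer state~$q'$ \emph{free} if it is adjacent to~$q$, $h\in\mathcal H(q')$, and $g_{q'}(x^k)=0$.
Then $G\ge0$, and $G(\tilde x)=0$ implies that $\tilde y,\tilde z$ are supported on $q$, $h$, and the free states.

We claim that the free states are exactly the states of $x^{k-1}$ and~$x^{k+1}$ other than $q,h$, with one exception:
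\begin{itemize}
\item[$(*)$] If $X^a=v_i$ with $i<N$, and $(q,h)$ is $(\st{up}_a,s_{2i})$ or $(\st{down}_a,r_{2i})$, then $s_{2i+1}$ or $r_{2i+1}$, respectively, is free as well.
\end{itemize}
For the head, note that $\mathcal H(q)$ induces a disjoint union of directed paths.
During each stay of the pointer in~$q$, the head traverses one of them completely, except that $U$ and~$D$ are only used up to index~$2i$.
For the pointer, the table lists, for each arc, when $h$ is permitted at both ends and both guards vanish.
\[
\setlength{\arraycolsep}{6pt}
\begin{array}{l|l}
\st{in}_0\to\st{out}_0&h=r_0\\
\st{in}_a\to\st{down}_a&h=r_0,\ X^a=v_0\\
\st{down}_a\to\st{in}_{a-1}&h=r_0,\text{ and }X^{a-1}=v_0\text{ if }a>1\\
\st{out}_{a-1}\to\st{up}_a&h=s_0\\
\st{up}_a\to\st{write}_a&h=s_{2i},\ X^a=v_i\text{ for some }i<N\\
\st{write}_a\to\st{down}_a&h=r_{2i},\ X^a=v_i\text{ for some }i>0\\
\st{up}_a\to\st{reset}_a&h=s_{2N},\ X^a=v_N\\
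\st{reset}_a\to\st{out}_a&h=r_0,\ X^a=v_0
\end{array}
\]
Compare this with the definition of~$\mathcal R_a$.
An arc leaving~$q$ satisfies its condition in~$x^k$ exactly if it is used in the next step, and an arc entering~$q$ does so exactly if it was used in the previous step.
This proves the claim.

Now let $G(\tilde x)=0$.
Suppose first that an active arc joins $h$ to some~$h'$.
Then $h$ is an inner state of some~$W_i$, we have $q\in\{\st{write}_a,\st{reset}_a\}$ and $X^a=\lambda(h)$, and no pointer state is free.
The other free head state has label~$\lambda(h)$.
So \eqref{eq:link} yields $S(\tilde X^a-X^a)=\tilde z_{h'}S(\lambda(h')-\lambda(h))$.
By Lemma~\ref{lem:steer},
\[
G'(\tilde x)=\sum_{a'}\rho_{X^{a'}}(\tilde X^{a'})-\frac{\tilde z_{h'}}2\ge0,
\]
with equality if and only if $\tilde X^a-X^a=\tilde z_{h'}(\lambda(h')-\lambda(h))$ and all other words are unchanged.

Suppose next that $h$ lies on no active arc.
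Then $G'(\tilde x)=\sum_{a'}\rho_{X^{a'}}(\tilde X^{a'})\ge0$, with equality if and only if all words are unchanged.
Assume equality, and assume that $(*)$ applies with additional free state~$h'$.
Any other free head state has label~$v_i$, and no free pointer state lies in~$Q_a$.
Thus $\sigma_a(\tilde x)=-\tilde z_{h'}(t(v_{i+1})-t(v_i))$, and \eqref{eq:scan} forces $\tilde z_{h'}=0$.

In both cases, $G(\tilde x)=G'(\tilde x)=0$ implies
\[
\tilde x-x^k=\alpha_-(x^{k-1}-x^k)+\alpha_+(x^{k+1}-x^k),
\]
where $\alpha_\pm\ge0$ is the weight that $\tilde x$ puts on the state in which $x^{k\pm1}$ differs from~$x^k$.
Conversely, $G$ vanishes in~$x^{k\pm1}$ by Lemma~\ref{lem:feasible}, and so does~$G'$ by the above equality cases.
Lemma~\ref{lem:lex} gives (V1).

If $G_{k+1}(x^{k-1})=0$, then by (V1) both states of~$x^{k-1}$ occur among those of $x^k,x^{k+1},x^{k+2}$.
The state left in the step from $x^{k-1}$ to~$x^k$ would then lie on a directed cycle of length at most three.
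There is no such cycle, so (V2) holds.
\qed
\end{proof}

\subsection{From valleys to the hypercube}\label{sec:cube}

In this subsection, $\Pi=\{x\in[0,1]^n\colon Ax=b\}$ is an arbitrary rational \emph{section} of the hypercube.
Further, $x^0,\dots,x^L$ with $L\ge1$ is a valley of a rational quadratic~$P$ on~$\Pi$, with a rational clock~$T$.
We first move the start to the origin.

\begin{lemma}\label{lem:origin}
Some section of $[0,1]^{n+1}$ contains a valley with $L+2$ vertices that starts in~$0$ and has a clock.
All data have size polynomial in that of $A,b,P,T$.
\end{lemma}
\begin{proof}
After substitutions $x_i\mapsto1-x_i$, we may assume $x^0\in[0,1)^n$.
Let $g(x)$ be the sum of all~$x_i$ with $x^0_i=0$, and let
\[
\hat\Pi=\{(x,\tau)\in[0,1]^{n+1}\colon A(x+\tau x^0)=b\}.
\]
Since $x^0$ is a vertex of~$\Pi$, the columns of~$A$ in its support are linearly independent.
So $g$ vanishes on~$\hat\Pi$ exactly on the segment from $(0,1)$ to $(x^0,0)$.
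Consider the vertices $(0,1),(x^0,0),\dots,(x^L,0)$, which have the clock $T(x+\tau x^0)-\tau$.
We apply Lemma~\ref{lem:lex} to the linearizations $G$ of $\tau g(x)$ and $G'$ of $P(x+\tau x^0)$, both normalized to vanish in the vertex considered.

In $(0,1)$, we have $G=g(x)$, and $G'$ vanishes on the above segment.
In $(x^k,0)$ with $k\ge1$, we have $G=\tau g(x^k)$.
This vanishes exactly on $\Pi\times\{0\}$, where $G'=G_k$.
In $(x^0,0)$, we have $G=0$ and $G'=\nabla P(x^0)^\top d$ for $d=x+\tau x^0-x^0$, which is a feasible direction of~$\Pi$ in~$x^0$.
So $G'\ge0$, with equality exactly if $d=\alpha(x^1-x^0)$ for some $\alpha\ge0$, that is, if
\[
(x,\tau)-(x^0,0)=\alpha(x^1-x^0,0)+\tau(-x^0,1).
\]
Hence $K\tau g(x)+P(x+\tau x^0)$ satisfies (V1) for large~$K$.
The only new case of (V2) follows from $g(x^1)>0$.
Finally, substitute $\tau\mapsto1-\tau$.
\qed
\end{proof}

\begin{proposition}\label{prop:transfer}
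There are $K_1,K_2$ of polynomial size such that the following holds for
\[
f(x)=T(x)-K_1P(x)-K_2\|Ax-b\|_2^2.
\]
Every polygonal path in $\{x\in[0,1]^n\colon f(x)\ge f(x^0)\}$ from~$x^0$ to a critical point of~$f$ on $[0,1]^n$ has at least $L/2$ segments.
\end{proposition}
\begin{proof}
We write $\alpha\lesssim\beta$ if $\alpha\le2^\pi\beta$ for some $\pi$ that is polynomial in the size of the data fixed so far.
Let $\Gamma_k=[x^{k-1},x^k]$ and $\Gamma=\bigcup_k\Gamma_k$.
By (V1), $\Gamma_k$ is an edge of the face $\{G_k=0\}$, and thus of~$\Pi$.
Let $H$ be the Hessian of~$P$, and assume $P(x^0)=0$.
From $G_k(x^{k+1})=G_{k+1}(x^k)=0$, we see that $P$ vanishes on~$\Gamma$, and that
\[
\gamma_k\coloneqq(x^{k-1}-x^k)^\top H(x^{k+1}-x^k)=G_{k+1}(x^{k-1})=G_{k-1}(x^{k+1}).
\]
Let $c\gtrsim1$ be a lower bound on all positive values that the~$G_k$ take in vertices of~$\Pi$.
By (V2), $\gamma_k\ge c$.
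We choose a small $\delta>0$, then~$K_1$, and then~$K_2$, all of polynomial size.
The requirements on~$\delta$ depend only on $A,b,P$.

\smallskip\noindent\emph{Step 1: the shape of~$P$ near~$\Gamma$.}
Let $x\in\Pi$ with $\dist(x,\Gamma)\le\delta$.
There are $k$, $k'\in\{k\pm1\}$, and $s\in[0,\frac12]$ such that $\|x-x^k-sd\|\le\delta$ for $d=x^{k'}-x^k$.
Let $d'$ be the vector from~$x^k$ to its other neighbor in the sequence.
Writing $x$ as a convex combination of vertices and using (V1), we obtain
\[
x=x^k+\beta d+\alpha d'+e\quad\text{with }\alpha,\beta\ge0,
\]
where $e$ is a non-negative combination of vectors $u-x^k$ for vertices~$u$ with $G_k(u)\ge c$.
If $k\in\{0,L\}$, we set $d'=0$ and $\alpha=0$.

We have $\nabla P(x^k)^\top e\ge c\|e\|$ and $\nabla P(x^{k'})^\top e\ge0$.
It follows that $G_k(x)\ge c\|e\|$ and $G_{k'}(x)\ge c\alpha$.
Both functions vanish in $x^k+sd$, so $\|e\|,\alpha\lesssim\delta$, and hence $|\beta-s|\lesssim\delta$.
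For small~$\delta$, we get $\alpha+\beta\le\frac23$, so that $x-e\in\Pi$.
Moreover, for all $\theta\in[0,1]$,
\begin{align}
\nabla P(x-\theta e)^\top e
&=\bigl((1-\beta)\nabla P(x^k)+\beta\nabla P(x^{k'})+H(\alpha d'+(1-\theta)e)\bigr)^\top e\notag\\
&\ge c\|e\|/4.\label{eq:sharp}
\end{align}
Since $P(x-e)\ge c\alpha\beta$, integration gives $P(x)\ge c\alpha\beta+c\|e\|/4$.
Together with $\dist(x,\Gamma)\le\|e\|+\min\{\alpha,\beta\}$, this shows that $P(x)\ge c\delta^2/36$ if $\dist(x,\Gamma)\ge\delta/3$.

\smallskip\noindent\emph{Step 2: the choice of~$K_1$.}
Let $F=T-K_1P$.
We claim that, for large~$K_1$, every $x\in\Pi$ with $\dist(x,\Gamma)\le\delta$ satisfies the following.
\begin{enumerate}[label=(\alph*)]
\item If $\dist(x,\Gamma)\ge\delta/3$, then $F(x)\le F(x^0)-1$.
\item If $x$ is critical for $F$ on~$\Pi$, then $x=x^L$.
\end{enumerate}
Part~(a) follows from Step~1.
For~(b), suppose first that $e\ne0$.
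Then $-e$ is feasible and, by~\eqref{eq:sharp}, improving once $K_1c/4>\max_{\Pi}\|\nabla T\|_1$.
Now let $e=0$, and write $x=x^k+\alpha_-(x^{k-1}-x^k)+\alpha_+(x^{k+1}-x^k)$.
As $T$ is a clock,
\[
F(x)=F(x^k)-\tau_-\alpha_-+\tau_+\alpha_+-(K_1\gamma_k-\eta)\alpha_-\alpha_+
\]
with $\tau_\pm>0$ and $|\eta|\lesssim1$, where undefined terms are omitted.
Let $K_1c>|\eta|$.
If $\alpha_->0$, then decreasing~$\alpha_-$ is feasible and improving.
If $\alpha_-=0$ and $k<L$, the same holds for increasing~$\alpha_+$.
This proves~(b).

\smallskip\noindent\emph{Step 3: the choice of~$K_2$.}
Consider a path as in the statement.
Each of its points~$x$ satisfies
\begin{equation}\label{eq:residual}
K_2\|Ax-b\|_2^2\le F(x)-F(x^0)\lesssim1.
\end{equation}
Hoffman's error bound~\cite{Hoffman} (see also~\cite[Thm.~10.5]{Schrijver}) states that $\dist(x,\Pi)\lesssim\|Ax-b\|$ for $x\in[0,1]^n$.
For large~$K_2$, there is thus $\hat x\in\Pi$ with $\|x-\hat x\|\le\delta/6$ and $F(\hat x)>F(x^0)-1$.
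By~(a), this excludes $\dist(x,\Gamma)=\delta/2$.
So the whole path stays within~$\delta/2$ of~$\Gamma$.

Let $x^*$ be its endpoint, and choose $j$ with $\dist(x^*,\Gamma_j)\le\delta$.
Let $I_0$ and~$I_1$ be the sets of coordinates in which $x^*$ equals $0$ and~$1$.
Let $R$ be the set of all $x\in[0,1]^n$ such that
\begin{itemize}
\item $x$ agrees with~$x^*$ on $I_0\cup I_1$ and $\dist(x,\Gamma_j)\le\delta$, and
\item for some~$\mu$, the vector $\nabla F(x)-A^\top\mu$ is non-positive on~$I_0$, non-negative on~$I_1$, and zero elsewhere.
\end{itemize}
Since $x^*$ is critical, $\mu=2K_2(Ax^*-b)$ shows that $x^*\in R$.
Minimizing $\|Ax-b\|$ over~$R$ is a linear program of polynomial size that does not involve~$K_2$.
Its value is therefore $0$ or $\gtrsim1$, and \eqref{eq:residual} excludes the latter for large~$K_2$.
So $R$ contains a point of~$\Pi$.
This point is critical for $F$ on~$\Pi$, and it equals~$x^L$ by~(b).
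As $\dist(x^L,\Gamma_j)\gtrsim1$ for $j<L$, we conclude that $j=L$.

\smallskip\noindent\emph{Step 4: counting segments.}
Let $0<k<L$.
The closed $\delta$-neighborhoods of $\Gamma_1\cup\dots\cup\Gamma_k$ and $\Gamma_{k+1}\cup\dots\cup\Gamma_L$ cover the path, and both meet it.
By connectedness, some point of the path lies in both.
Disjoint edges of~$\Pi$ have distance $\gtrsim1$, so this point is within~$\delta$ of both $\Gamma_k$ and~$\Gamma_{k+1}$.

No three vertices of~$\Pi$ are collinear, so their two difference vectors have a $2\times2$ minor of absolute value $\gtrsim1$.
By Cramer's rule, the point just found has distance $\lesssim\delta$ from~$x^k$.
For small~$\delta$, the same minors show that no line passes this close to three vertices.
The path passes this close to each of $x^0,\dots,x^{L-1}$, so it has at least $L/2$ segments.
\qed
\end{proof}

\subsection{Proof of the lower bound}\label{sec:proof}

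\noindent\textit{Proof of Theorem~\ref{thm:main}.}
Conditions \eqref{eq:scan} and~\eqref{eq:link} amount to $91p$ affine inequalities $\ell\ge0$, each with $\ell\le2M$ on~$\Pi$.
Replace each of them by a new variable $\xi\in[0,1]$ and the equation $2M\xi=\ell$.
This maps $\Pi$ by an affine isomorphism onto a section of the hypercube of dimension
\[
(15w+6+91)p+\mathcal O(1)=150097p+\mathcal O(1).
\]
By Lemma~\ref{lem:clock} and Proposition~\ref{prop:valley}, the section contains a valley with a clock and with $L\ge51480^{wp}$.
Lemma~\ref{lem:origin} and Proposition~\ref{prop:transfer} give a quadratic in one more variable for which every path as in the theorem has at least $L/2$ segments.
We have
\[
10^4\ln51480>108489>108477>150097\ln2.06,
\]
so $L\ge2.06^{150097p}$.
For large~$n$, take the largest~$p$ for which the construction has at most~$n$ variables, and let $f_n$ ignore the others.
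Projecting away these coordinates preserves critical points and does not increase the number of segments.
This yields $\Omega(2.06^n)$ segments, and Lemma~\ref{lem:method} gives the bound on the number of iterations.
\qed

\medskip
The base cannot be raised beyond~$3$.

\begin{proposition}\label{prop:three}
There is a pivot rule that takes at most $(n+1)3^n$ iterations for every quadratic on~$[0,1]^n$ and every starting vertex.
\end{proposition}
\begin{proof}
Let $\Phi$ be the smallest face containing the current point~$x$.
Call $x$ \emph{settled} if it is a stationary point of $f$ restricted to~$\Phi$.
In settled points, the rule chooses arbitrarily.
In other points, it may choose any improving direction parallel to~$\Phi$.
If $f$ has a maximizer on the affine hull of~$\Phi$, it heads there.
Otherwise, some improving direction parallel to~$\Phi$ has non-negative curvature, and the rule takes it.
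The iteration ends in a settled point or in a smaller face, so at most $n$ consecutive iterates are unsettled.
All settled points with the same face have the same objective value.
As there are $3^n$ faces, at most $3^n$ iterates are settled.
\qed
\end{proof}

\section{The complexity of walking along edges}

\subsection{A multilinear quadratic with base~$2$}

We again use long digits and a shared control, now with Boolean variables only.

\medskip\noindent\textit{Proof of Theorem~\ref{thm:edges}(i).}
Let $m$ be even, and let $v_0,\dots,v_N$ now be the vectors in $\{0,1\}^m$ with $m/2$ ones, indexed modulo $N+1$.
Let $t$ be the binary value, shifted and with the numbering chosen such that $0=t(v_0)<\dots<t(v_N)$.
Set $M=2^{m+6}$.

The variables are words $X^1,\dots,X^p\in\{0,1\}^m$, a program counter $c\in\{0,1\}^{12}$, and six \emph{registers}.
A register has one variable for each value it can hold.
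It is \emph{empty} if all of them are zero, and \emph{filled} with value~$i$ if only variable~$i$ is one.
Registers $\st A,\st B$ hold values in~$[p]$, register~$\st C$ holds values in $[p]\times\{0,1\}$, and $\st R,\st W,\st D$ hold indices of digits.
Let $\nu(a,0)=1$ and $\nu(a,1)=a+1$.
The program is a cyclic list of twelve instructions, which fill ($+$) or clear ($-$) a register:
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{*{12}{c}}
1&2&3&4&5&6&7&8&9&10&11&12\\\hline
+\st R&+\st B&-\st A&+\st W&+\st D&+\st C&-\st B&-\st R&-\st W&-\st D&+\st A&-\st C
\end{array}
\]
Let $\kappa_j$ be the set of registers that are filled before instruction~$j$, where $\kappa_1=\{\st A\}$ and indices are taken modulo~$12$.
A vertex is \emph{legal} if the following hold.
\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item Every register is empty or filled.
\item The support of~$c$ has the form $\{j\}$ or $\{j,j+1\}$. Whenever $c_j=1$, the set of filled registers is $\kappa_j$ or~$\kappa_{j+1}$.
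\item Each of the following relations holds if both of its registers are filled: $\st B=\st A$; $\st W=\st R+1$; $\st D=\st W$; $\st A=\nu(\st C)$; the first entry of~$\st C$ is~$\st B$; the second entry of~$\st C$ is~$1$ exactly if $\st R=N$.
\item For all~$a$, we have $\omega_a\coloneqq|X^a|-m/2\in\{0,\st B_a\}$.
\end{enumerate}

\noindent\emph{The objective.}
Let $P$ be the sum of the following terms.
For (L1), take $13\binom{|\st Y|}2$ for each register~$\st Y$.
For (L2), take $(|c|-1)(|c|-2)$, the products of cyclically non-consecutive entries of~$c$, the terms $c_j|\st Y|$ for $\st Y\notin\kappa_j\cup\kappa_{j+1}$, and the terms $c_j(1-|\st Y|)$ for $\st Y\in\kappa_j\cap\kappa_{j+1}$.
For (L3), take the products of all forbidden pairs of variables.
For (L4), take $\omega_a(\omega_a-\st B_a)$.
Only the terms $c_j(1-|\st Y|)$ can be negative, and then they are outweighed by $13\binom{|\st Y|}2$.
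So $P=0$ in legal vertices and $P\ge1$ in all others.

By (L2), the support of~$c$ and the set of filled registers form one of $36$ \emph{phases}, which are cyclically ordered as
\[
\dots,\ (\{j\},\kappa_j),\ (\{j\},\kappa_{j+1}),\ (\{j,j+1\},\kappa_{j+1}),\ (\{j+1\},\kappa_{j+1}),\ \dots
\]
A flip between legal vertices either changes a word~$X^a$ with $\st B_a=1$, or it moves one phase forward or backward.
Let $\st Y^j$ be the register of instruction~$j$.
Linear combinations of $c_j$, $c_j|\st Y^j|$, and $c_jc_{j+1}$ can take arbitrary values on the phases.
Choose such a combination~$\Theta$ that is unchanged by instructions $1$ and~$5$, drops by~$33$ in instruction~$7$, and rises by~$1$ in each of the other $33$ forward moves.
Next, let
\begin{align*}
E={}&\sum_aM^a\Bigl((1-\st B_a)t(X^a)+\st B_a\sum_i\st R_it(v_i)+\st A_a(1-|\st C|)+\st B_a(1-|\st A|)\Bigr)\\
&+(1-|\st B|)\sum_\gamma M^{\nu(\gamma)}\st C_\gamma .
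\end{align*}
Finally, let $\varepsilon=1/(20m)$, and let $d_i(X)$ be the Hamming distance from $X$ to~$v_i$, which is affine in~$X$.
Set $\Delta_i=\sum_a\varepsilon^ad_i(X^a)$ and $\theta_{ai}=\varepsilon^a/2+\sum_{a'<a}\varepsilon^{a'}d_i(v_0)$, and let
\[
\Psi=\sum_i\Bigl(\st R_i\bigl(\textstyle\sum_a\st A_a\theta_{ai}-\Delta_i\bigr)+\st D_i\bigl(\sum_a\st B_a\theta_{ai}-\Delta_i\bigr)-2\st W_i\Delta_i\Bigr).
\]
We have $\Delta_i,\theta_{ai}\in[0,\frac1{10}]$, so $|\Psi|<\frac12$ in legal vertices.
If $X^1=\dots=X^{a-1}=v_0$, then
\begin{equation}\label{eq:test}
\theta_{ai}-\Delta_i>0\iff X^a=v_i,
\end{equation}
because the words beyond~$a$ contribute less than $\varepsilon^a/2$ to~$\Delta_i$.
Let $f$ be the multilinear quadratic that agrees with $E+\Theta+\Psi-KP$ on the vertices.
Here $K$ is so large that no improving flip leads from a legal vertex to an illegal one.

\smallskip\noindent\emph{One round.}
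Consider a legal vertex in phase $(\{1\},\kappa_1)$ with $\st A=a$, $X^1=\dots=X^{a-1}=v_0$, and $X^a=v_i$, where $(a,i)\ne(p,N)$.
We follow an arbitrary sequence of improving flips through the phases.
\begin{itemize}
\item Instruction~$1$ changes only~$\Psi$. By~\eqref{eq:test}, it is improving exactly if it sets $\st R=i$. By (L3), this determines the values of all registers filled later in the round.
\item While $\st B=a$, a flip in~$X^a$ changes only~$\Psi$. Before instruction~$4$, no such flip is improving. Afterwards, it is improving exactly if it reduces $d_{i+1}(X^a)$. As long as $X^a\ne v_{i+1}$, a legal flip of this kind exists: add a one if $\omega_a=0$, and remove one if $\omega_a=1$.
\item Instruction~$5$ changes only~$\Psi$. By~\eqref{eq:test}, it is improving exactly if $X^a=v_{i+1}$.
\item Instruction~$7$ raises $E$ by $M^a(t(v_{i+1})-t(v_i))+M^{\nu(\st C)}-M^a$. This is at least~$M$, both for $i<N$ and for $i=N$. So the instruction is improving.
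\item The other $33$ forward moves leave $E$ unchanged and are therefore improving. For instruction~$2$, this uses $X^a=v_i$.
\item The backward moves across these $33$ transitions also leave $E$ unchanged, so they are not improving. A backward move across instruction $1$, $5$, or~$7$ would undo the preceding flip; for instruction~$7$, note that $\st C$ determines~$\st B$. It is not improving either.
\end{itemize}
Hence every maximal sequence of improving flips returns to phase $(\{1\},\kappa_1)$, with $X^a=v_{i+1}$ and all other words unchanged.
At that time, $\st A=1$ if $i<N$, and $\st A=a+1$ if $i=N$.

\smallskip\noindent\emph{Counting.}
Start in phase $(\{1\},\kappa_1)$ with $\st A=1$ and all words equal to~$v_0$.
After substitutions $x_i\mapsto1-x_i$, this vertex is the origin.
The rounds count in base $N+1$, so by Lemma~\ref{lem:method} every pivot rule takes at least $(N+1)^p-1$ iterations.
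There are $p(m+4)+3(N+1)+12$ variables, and $2^m/(m+1)\le N+1\le2^m$.
For large~$n$, choose $m=2\lfloor(\log_2n)/4\rfloor$ and $p=\lfloor(n-3\sqrt n-12)/(m+4)\rfloor$, and leave the remaining variables unused.
Then $p\log_2(N+1)=n-\mathcal O(n\log\log n/\log n)$.
\qed

\subsection{Most vertices can be avoided}

The greatest improvement rule chooses, among the improving edges, one whose other endpoint has the largest objective value.

\medskip\noindent\textit{Proof of Theorem~\ref{thm:edges}(ii).}
Let $H$ be the Hessian of~$f$, let $V$ be the set of visited vertices, and write $|V|=\varepsilon2^n$.
For $x\in V$, let $O(x)=\{i\colon\delta_i(x)>0\}$.
If $i\in O(x)$, then $f(x^{\oplus i})$ is larger than $f(x)$ and at most the value of the successor of~$x$.
These ranges are disjoint for different~$x$, so $\sum_{x\in V}|O(x)|\le2^n$.
Let $R$ consist of the $r=\lfloor\varepsilon n/2\rfloor$ coordinates that occur in the fewest sets~$O(x)$.
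Together they occur at most $r2^n/n\le|V|/2$ times.
Hence $V'=\{x\in V\colon O(x)\cap R=\emptyset\}$ has at least $\varepsilon2^{n-1}$ elements.

Let $x,x'\in V'$, with $x$ visited first, and suppose that $d=x'-x$ has non-empty support $J\subseteq R$.
Every coordinate in~$J$ is flipped between the two visits, so Lemma~\ref{lem:method} gives
\[
\sum_{i\in J}\frac{H_{ii}}2<f(x')-f(x)=\sum_{i\in J}\delta_i(x)+\sum_{i\in J}\frac{H_{ii}}2+\sum_{i<j}H_{ij}d_id_j .
\]
As $\delta_i(x)\le0$ for $i\in R$, we obtain
\begin{equation}\label{eq:pair}
\sum_{i<j}H_{ij}d_id_j>0.
\end{equation}
This inequality is symmetric in $x$ and~$x'$.

By averaging, there are a vertex~$u$ and a set $I\subseteq R$ with $|I|\ge\varepsilon r/2$ such that $u^{\oplus i}\in V'$ for all $i\in I$.
Reflect the hypercube such that $u=0$.
Applying~\eqref{eq:pair} to $u^{\oplus i}$ and $u^{\oplus j}$ shows that $H_{ij}<0$ for all distinct $i,j\in I$.
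By~\eqref{eq:pair} again, no two members of~$V'$ differ by a non-negative vector with support in~$I$.
So $V'$ meets every subcube with free coordinates~$I$ in an antichain.

By Sperner's theorem~\cite{Sperner}, an antichain in $\{0,1\}^k$ has at most $\binom k{\lfloor k/2\rfloor}\le2^k/\sqrt k$ elements.
Thus $|I|\le4/\varepsilon^2$, and $\varepsilon n/2\le r+1\le9/\varepsilon^3$.
This gives $\varepsilon^4\le18/n$, and so $\varepsilon\le3/n^{1/4}$.
\qed

\medskip
The run in~\cite{DM} visits \emph{all} vertices.
For this stronger property, the degree used there cannot be lowered.

\begin{proposition}
If a polynomial~$f$ strictly increases from vertex to vertex along a Hamiltonian path of~$\{0,1\}^n$, then its degree is at least~$n$.
\end{proposition}
\begin{proof}
The parity of $|x|$ alternates along the path.
Grouping the vertices into consecutive pairs shows that $\sum_x(-1)^{|x|}f(x)\ne0$.
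A monomial that misses some variable contributes zero to this sum.
\qed
\end{proof}

\section{Future research}

Degree~$2$ already forces more than $2^n$ iterations on the hypercube.
The exact growth rate remains open: Theorem~\ref{thm:main} and Proposition~\ref{prop:three} place it between $2.06$ and~$3$.

\begin{question}
Is there a constant $c<3$ and a pivot rule that takes $\mathcal O(c^n)$ iterations for every quadratic on~$[0,1]^n$?
\end{question}

For edge-convex quadratics the base is settled, but the lower-order factor is not.
Our construction also does not give a convex objective.

\begin{question}
Can an edge-convex quadratic force $2^n/n^{\mathcal O(1)}$ iterations on~$[0,1]^n$?
Can a convex quadratic force $2^{n-o(n)}$?
\end{question}

\end{document}
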